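\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\ml{{\mathcal L}}
\def\md{{\mathcal D}}
\def\eps{\varepsilon}
\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\title[Correlated walks and fractional Brownian motion]{A direct proof of
Enriquez's construction of the fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enriquez obtained the fractional Brownian motion as the scaling limit of a
superposition of correlated random walks with random persistence. We prove
his result, for every $0<H<1$, without a tightness argument. Adding explicit
noises to the Gaussian limit of the superposition and to the fractional
Gaussian noise makes the two sequences equal in law, and these noises
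disappear under the scaling. One elementary inequality covers the cases
$H>\frac12$, $H=\frac12$ and $H<\frac12$, and also gives a rate of
convergence.
\end{abstract}
\maketitle

\section{Introduction}

The fractional Brownian motion of index $H\in(0,1)$ is the centered Gaussian
process $B_H$ with continuous paths such that $B_H(0)=0$ and
$E[(B_H(t)-B_H(s))^2]=|t-s|^{2H}$; see \cite[Chapter 7]{ST}. It is
self-similar: $N^{-H}B_H(N\,\cdot)$ has the law of $B_H$. Its increments
$B_H(n)-B_H(n-1)$ form a stationary sequence, the fractional Gaussian noise,
with covariance function
$\gamma(k)=\frac12(|k+1|^{2H}-2|k|^{2H}+|k-1|^{2H})$. By Taylor's formula,
\begin{equation}\label{gamma}
\gamma(k)=H(2H-1)k^{2H-2}+O(k^{2H-3})\qquad(k\to\infty).
\end{equation}

Enriquez \cite{Enr} constructed $B_H$ from walks on $\Z$ that remember only
their last step. One draws the persistence of each walk at random, adds up
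many independent walks, and then rescales. The construction is related to
the aggregation of autoregressive processes \cite{Gra} and of on/off sources
\cite{TWS}, and it reaches all values of $H$.

The proof in \cite{Enr} applies the central limit theorem, finds the
asymptotic variance of the resulting Gaussian process by a double summation,
and then appeals to Lemma 5.1 of Taqqu \cite{Taq} (see also Davydov
\cite{Dav}). The passage to the path space takes place inside that lemma. It
requires the convergence of the marginals and a moment criterion for
tightness, which in turn rests on chaining and on Prohorov's theorem. The
extension to random fields by Shen and Wang \cite{SW} also goes through
marginals and tightness, and we know of no proof that avoids this route.

Our proof replaces everything after the central limit theorem by one
observation. If $(w_i)$ is a white noise, the sequence $w_i-w_{i-k}$ is
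correlated only at lag $k$, and its partial sums telescope. Adding a multiple
of it therefore corrects the covariance at lag $k$ while hardly moving the
partial sums. We correct all the lags in this way, and obtain an exact
identity in law between two sequences: the Gaussian limit of the walks plus a
small noise, and the fractional Gaussian noise plus another. To remove the
noises we need only Doob's inequality and the usual bound on a maximum of
Gaussian variables. No compactness, chaining or regular variation is used,
and the variance asymptotics are not needed.

The models, the three theorems and the covariance formulas are those of
\cite{Enr}; all of them are proved below. Equalizing two Gaussian laws by
adding an independent noise to each is a familiar device, and correcting one
lag at a time amounts to the decomposition into triangles behind P\'olya's
criterion \cite{Pol}. Quantitative comparisons of partial sums are given by
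Mies and Steland \cite{MS} for independent Gaussian vectors, by Lototsky
\cite{Lot} for Gauss--Markov sequences and Brownian motion, and by
Konstantopoulos and Sakhanenko \cite{KS} for moving averages and $B_H$. We
have not found Lemma \ref{comp} below in the literature.

Section 2 contains this lemma and treats $\frac12\le H<1$. Section 3 applies
the same lemma to $0<H<\frac12$. In the last section we read off the speed of
convergence.

\section{The case $1/2\le H<1$}

\subsection{The correlated random walk}

\begin{defi}
Let $p\in[0,1]$. The correlated random walk with persistence $p$ is
$X^p_n=\eps_1+\dots+\eps_n$, where $\eps_1$ is uniform on $\{-1,1\}$ and,
given the past, $\eps_{n+1}$ equals $\eps_n$ with probability $p$ and
$-\eps_n$ otherwise.
\end{defi}

Given a probability $\mu$ on $[0,1]$, we write $X^\mu$ for the walk obtained
by drawing $p$ once according to $\mu$ and then running $X^p$.

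\begin{prop}\label{covX}
The steps of $X^\mu$ are centered, and their covariance at lag $k\ge0$ is
$r(k)=\int(2p-1)^k\,d\mu(p)$.
\end{prop}

\begin{proof}
The steps are symmetric. Given $p$, the signs $\eps_j\eps_{j+1}$ are
independent with mean $2p-1$, and $\eps_n\eps_{n+k}$ is the product of $k$ of
them.
\end{proof}

For the measures considered below, the covariances reduce to a Beta integral.
By Stirling's formula, for every $H\in(0,1)$,
\begin{equation}\label{beta}
\begin{split}
\int_0^1x^k(1-x)^{1-2H}dx&=\frac{\Gamma(2-2H)\,\Gamma(k+1)}{\Gamma(k+3-2H)}\\
&=\Gamma(2-2H)\,k^{2H-2}+O(k^{2H-3}).
\end{split}
\end{equation}

\subsection{The comparison lemma}

In this subsection $H\in(0,1)$ is arbitrary and $N\ge2$. We write
$\|x\|=\max_{n\le N}|x_n|$ for $x\in\R^N$, and $a^\pm=\max(\pm a,0)$. Let us
recall two bounds for a centered Gaussian vector $U\in\R^N$.
\begin{itemize}
\item[(a)] If every $U_n$ has variance at most $s^2$, then
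$E\|U\|\le s\sqrt{2\log 2N}\le2s\sqrt{\log N}$. Indeed, Jensen's inequality
gives $e^{\lambda E\|U\|}\le2Ne^{\lambda^2s^2/2}$ for all $\lambda>0$.
\item[(b)] If $U$ is a random walk with i.i.d.\ steps of variance at most
$s^2$, then $E\|U\|\le2s\sqrt N$, by Doob's $L^2$ inequality.
\end{itemize}
For an even function $d$ on $\Z$, put
$$\kappa_N(d)=\sum_{|k|<N}d(k),\qquad
\Delta_N(d)=N|\kappa_N(d)|+\sum_{k=1}^{N-1}|d(k)|\min(k\log N,N).$$

\begin{lem}\label{comp}
Let $G$ and $G'$ be centered stationary Gaussian sequences with covariance
functions $r$ and $r'$, and let $Z,Z'\in\R^N$ be the vectors of their first
$N$ partial sums. If $F:\R^N\to\R$ is $1$-Lipschitz for $\|\cdot\|$, then
$$|E[F(Z)]-E[F(Z')]|\le14\sqrt{\Delta_N(r-r')}.$$
\end{lem}

\begin{proof}
Write $d=r-r'$, $\kappa=\kappa_N(d)$ and $\Delta=\Delta_N(d)$. Take
independent standard Gaussian variables $w^k_i$ ($k\ge0$, $i\in\Z$),
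independent of $G$ and $G'$, and set
\begin{align*}
e_i&=\sqrt{\kappa^-}\,w^0_i+\sum_{k=1}^{N-1}\sqrt{d(k)^+}\,(w^k_i-w^k_{i-k}),\\
e'_i&=\sqrt{\kappa^+}\,w^0_i+\sum_{k=1}^{N-1}\sqrt{d(k)^-}\,(w^k_i-w^k_{i-k}).
\end{align*}
The sequence $(w^k_i-w^k_{i-k})_i$ has covariance $2$ at lag $0$, $-1$ at lag
$\pm k$, and $0$ elsewhere. So the covariances of $G+e$ and $G'+e'$ differ by
$d(k)-d(k)^++d(k)^-=0$ at lag $k\in\{1,\dots,N-1\}$, and by
$d(0)-\kappa+2\sum_{k=1}^{N-1}d(k)=0$ at lag $0$. Both sequences are centered
and Gaussian. Hence, if $R,R'\in\R^N$ denote the partial sums of $e$ and $e'$,
$$Z+R\quad\text{and}\quad Z'+R'\quad\text{have the same law.}$$
It follows that $|E[F(Z)]-E[F(Z')]|\le E\|R\|+E\|R'\|$.

To bound $E\|R\|$, call a lag $k\in\{1,\dots,N-1\}$ short if $k\log N\le N$,
and long otherwise. The sum $\sum_{i=1}^n(w^k_i-w^k_{i-k})$ telescopes and has
variance $2\min(n,k)$. The short lags thus contribute to each $R_n$ a variance
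at most $2\sum_{\rm short}k|d(k)|\le2\Delta/\log N$. The rest of $R$ is the
difference of two random walks, with $i$-th steps
$$\sqrt{\kappa^-}\,w^0_i+\sum_{\rm long}\sqrt{d(k)^+}\,w^k_i
\qquad\text{and}\qquad\sum_{\rm long}\sqrt{d(k)^+}\,w^k_{i-k}.$$
Each walk has i.i.d.\ steps, of variance at most
$|\kappa|+\sum_{\rm long}|d(k)|\le\Delta/N$. By (a) and (b),
$E\|R\|\le(2\sqrt2+2+2)\sqrt\Delta\le7\sqrt\Delta$. The same bound holds for
$R'$.
\end{proof}

As in \cite{Enr}, $\ml\lim$ denotes a limit of finite-dimensional
distributions, and $\ml^\md\lim$ a weak limit in $D[0,1]$ with the Skorohod
topology.

\begin{lem}\label{crit}
Let $S_n=\xi_1+\dots+\xi_n$, where the $\xi_n$ are centered and square
integrable with $E[\xi_m\xi_n]=r(m-n)$, and let $S^1,S^2,\dots$ be independent
copies of $S$. If the numbers $a_N>0$ satisfy
$\Delta_N(a_N^2r-\gamma)=o(N^{2H})$, then
$$\ml^\md\lim_{N\to\infty}\ \ml\lim_{M\to\infty}\
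a_N\frac{S^1_{[Nt]}+\dots+S^M_{[Nt]}}{N^H\sqrt M}=B_H(t).$$
\end{lem}

\begin{proof}
By the central limit theorem in $\R^N$, the inner limit is
$V_N(t)=a_NN^{-H}Z_{[Nt]}$, where $Z_n=G_1+\dots+G_n$ and $G$ is the centered
stationary Gaussian sequence with covariance function $r$.

Let $\Phi$ be bounded and $1$-Lipschitz for the Skorohod distance. It is then
$1$-Lipschitz for the uniform distance, which is larger. Apply Lemma
\ref{comp} to $a_NG$ and the fractional Gaussian noise, with
$F(x)=N^H\Phi(N^{-H}x_{[N\cdot]})$ and $x_0=0$. By self-similarity,
\begin{equation}\label{rate}
\big|E[\Phi(V_N)]-E\big[\Phi\big(B_H([N\cdot]/N)\big)\big]\big|
\le14\,N^{-H}\sqrt{\Delta_N(a_N^2r-\gamma)}.
\end{equation}
The right side tends to $0$, and $B_H([N\cdot]/N)\to B_H$ uniformly because
$B_H$ is continuous. So $E[\Phi(V_N)]\to E[\Phi(B_H)]$ for every bounded
Lipschitz $\Phi$, which is equivalent to weak convergence
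\cite[Theorem 11.3.3]{Dud}.
\end{proof}

\subsection{Statement and proof of the result}

For $\frac12\le H<1$, let $\mu^H$ be the probability on $[\frac12,1]$ with
density $(1-H)2^{3-2H}(1-p)^{1-2H}$. In particular $\mu^{1/2}$ is uniform. Let
$X^1,X^2,\dots$ be independent copies of $X^{\mu^H}$. With $x=2p-1$,
Proposition \ref{covX} becomes
\begin{equation}\label{rX}
r(k)=(2-2H)\int_0^1x^k(1-x)^{1-2H}dx\qquad(k\ge0).
\end{equation}

\begin{theo}[Enriquez]\label{T1}
If $\frac12<H<1$ and $c_H=\sqrt{H(2H-1)/\Gamma(3-2H)}$, then
$$\ml^\md\lim_{N\to\infty}\ \ml\lim_{M\to\infty}\
c_H\frac{X^1_{[Nt]}+\dots+X^M_{[Nt]}}{N^H\sqrt M}=B_H(t).$$
\end{theo}

\begin{proof}
Let $d=c_H^2r-\gamma$. By \eqref{gamma}, \eqref{beta} and \eqref{rX},
$d(k)=O(k^{2H-3})$, so $d$ is summable. Hence
$$\Delta_N(d)\le3N\sum_{k=0}^{N-1}|d(k)|=O(N)=o(N^{2H}),$$
and Lemma \ref{crit} applies with $a_N=c_H$.
\end{proof}

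\begin{theo}[Enriquez]\label{T2}
If $H=\frac12$, then
$$\ml^\md\lim_{N\to\infty}\ \ml\lim_{M\to\infty}\
\frac{X^1_{[Nt]}+\dots+X^M_{[Nt]}}{\sqrt{2N\log N}\sqrt M}=B_{1/2}(t),$$
the standard Brownian motion.
\end{theo}

\begin{proof}
Here $r(k)=1/(|k|+1)$, while $\gamma(0)=1$ and $\gamma(k)=0$ for $k\ne0$. Take
$a_N^2=1/(2\log N)$ and $d=a_N^2r-\gamma$. Since
$\sum_{|k|<N}r(k)=2\log N+O(1)$, we have $\kappa_N(d)=O(1/\log N)$. For
$N\ge3$,
$$\sum_{k=1}^{N-1}r(k)\min(k\log N,N)
\le\int_0^N\min\Big(\log N,\frac Nx\Big)dx=N(1+\log\log N).$$
Thus $\Delta_N(d)=O(N\log\log N/\log N)=o(N)$, and Lemma \ref{crit} applies.
\end{proof}

\section{The case $0<H<1/2$}

\subsection{The alternating correlated random walk}

\begin{defi}
Let $p\in(0,1]$. The alternating correlated random walk with persistence $p$
is $\tilde X^p_n=\tilde\eps_1+\dots+\tilde\eps_n$, where $\tilde\eps_1$ is
uniform on $\{-1,1\}$ and, for $n\ge1$:
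\begin{itemize}
\item given the past, $\tilde\eps_{2n}$ equals $\tilde\eps_{2n-1}$ with
probability $p$ and $-\tilde\eps_{2n-1}$ otherwise;
\item $\tilde\eps_{2n+1}=-\tilde\eps_{2n}$.
\end{itemize}
\end{defi}

Put $Y^p_n=\tilde X^p_{2n}/(2\sqrt p)$. Given a probability $\mu$ on $(0,1]$,
we write $Y^\mu$ for the process obtained by drawing $p$ once according to
$\mu$ and then running $Y^p$.

\begin{prop}\label{covY}
The increments of $Y^\mu$ are centered with variance $r(0)=1$, and their
covariance at lag $k\ge1$ is $r(k)=-\int p(1-2p)^{k-1}d\mu(p)$.
\end{prop}

\begin{proof}
Fix $p$, and set $\sigma_0=-\tilde\eps_1$ and $\sigma_n=\tilde\eps_{2n}$. Then
$\tilde\eps_{2n-1}=-\sigma_{n-1}$, so the $n$-th increment of $Y^p$ is the
symmetric variable $(\sigma_n-\sigma_{n-1})/(2\sqrt p)$. The sequence $\sigma$
changes sign with probability $p$ at each step, independently of the past. By
Proposition \ref{covX}, $E[\sigma_m\sigma_n]=x^{|m-n|}$ with $x=1-2p$. The
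increments therefore have variance $(2-2x)/(4p)=1$, and covariance
$(2x^k-x^{k-1}-x^{k+1})/(4p)=-px^{k-1}$ at lag $k\ge1$. Now integrate in $p$.
\end{proof}

\subsection{Statement and proof of the result}

For $0<H<\frac12$, let $\mu^H$ be the probability on $(0,\frac12]$ with
density $(1-2H)2^{1-2H}p^{-2H}$, and let $Y^1,Y^2,\dots$ be independent copies
of $Y^{\mu^H}$.

\begin{theo}[Enriquez]\label{T3}
If $0<H<\frac12$ and $c_H=\sqrt{2H/\Gamma(2-2H)}$, then
$$\ml^\md\lim_{N\to\infty}\ \ml\lim_{M\to\infty}\
c_H\frac{Y^1_{[Nt]}+\dots+Y^M_{[Nt]}}{N^H\sqrt M}=B_H(t).$$
\end{theo}

\begin{proof}
With $x=1-2p$, Proposition \ref{covY} becomes
$$r(k)=\frac{2H-1}2\int_0^1x^{k-1}(1-x)^{1-2H}dx\qquad(k\ge1).$$
By \eqref{gamma} and \eqref{beta}, $d=c_H^2r-\gamma$ again satisfies
$d(k)=O(k^{2H-3})$. As $H<\frac12$, the sum $A=\sum_{k\ge1}k|d(k)|$ is finite.
Moreover the two telescoping sums
$$\kappa_N(r)=\int(1-2p)^{N-1}d\mu^H(p),\qquad
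\kappa_N(\gamma)=N^{2H}-(N-1)^{2H}$$
tend to $0$. So $\sum_{k\in\Z}d(k)=0$, and
$N|\kappa_N(d)|=2N|\sum_{k\ge N}d(k)|\le2A$. Hence
$$\Delta_N(d)\le A(2+\log N)=o(N^{2H}),$$
and Lemma \ref{crit} applies with $a_N=c_H$.
\end{proof}

\section{Practical aspects}

In a simulation with $N$ steps, the natural target is $B_H$ observed at the
times $n/N$. Inequality \eqref{rate} bounds the error that remains once
$M\to\infty$. Inserting the three estimates of $\Delta_N$ found above gives
the following.

\begin{cor}
Let $V_N$ be the inner limit in Theorem \ref{T1}, \ref{T2} or \ref{T3}. There
is a constant $C_H$ such that, for all $N\ge3$ and all $\Phi$ that are
$1$-Lipschitz for the uniform distance,
$$\big|E[\Phi(V_N)]-E\big[\Phi\big(B_H([N\cdot]/N)\big)\big]\big|\le C_H
\begin{cases}
N^{\frac12-H}&\text{if }H>\frac12,\\
\sqrt{\log\log N/\log N}&\text{if }H=\frac12,\\
N^{-H}\sqrt{\log N}&\text{if }H<\frac12.
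\end{cases}$$
\end{cor}

We do not claim that these rates are optimal. The further error due to a
finite number $M$ of walks is a separate question, discussed in
\cite[Section 4]{Enr}, and is not studied here.

\medskip\noindent
Remark: The proofs of Theorems \ref{T1} and \ref{T3} use the measure only
through the estimate $c^2r(k)-\gamma(k)=O(k^{2H-3})$ for some constant $c$.
They therefore apply, with $c$ in place of $c_H$, to the Beta laws proposed
for simulation in \cite{Enr}. For $H>\frac12$ the equivalence
$c^2r(k)\sim\gamma(k)$ is already enough, since it gives
$\sum_{k=0}^{N-1}|d(k)|=o(N^{2H-1})$. As a statement about general Gaussian
sequences, Taqqu's lemma remains wider in scope than Lemma \ref{crit}, because
it allows any regularly varying variance of index $2H$.

\end{document}
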